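# Bihamiltonian structures and F-cohomological field theories of rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** A formal power series $R(z)=\exp(\sum_{n\ge1}r_nz^n)$ defines an F-cohomological field theory of rank one, and its double ramification hierarchy is an integrable deformation of the Riemann hierarchy. Buryak, Xu, and Yang conjectured that the bihamiltonian hierarchies of this kind form a two-parameter family. We prove the conjecture and find the family explicitly: $r_1$ and $r_2$ are arbitrary, and $R(z)$ is the asymptotic series of a ratio of two Gamma functions, or a limit of such series. We deduce this from an all-order criterion for a dispersive hierarchy of scalar conservation laws to be bihamiltonian, together with a computation of integrals over the cycles $\lambda_g\mathrm{DR}_g(-1,1)$.

## 1. Introduction

By the Witten–Kontsevich theorem, the intersection numbers of psi classes on the moduli spaces $\overline{\mathcal M}_{g,n}$ are governed by the Korteweg–de Vries (KdV) hierarchy. This hierarchy is *bihamiltonian*: its flows are Hamiltonian with respect to two compatible Poisson brackets. It is the simplest of the *double ramification* (*DR*) *hierarchies*, which were attached to cohomological field theories (CohFTs) in [Bur15] and to the more general *F-CohFTs* in [BR21, ABLR21]. For an F-CohFT the construction produces commuting flows but no Poisson bracket, and it is natural to ask when the resulting hierarchy is bihamiltonian.

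In rank one, there is an F-CohFT for every series $R(z)=\exp(\sum_{n\ge 1}r_nz^n)$; see [ABLR23, BR25]. The case $R(z)R(-z)=1$ gives the Hodge hierarchies. Dubrovin, Liu, Yang, and Zhang conjectured in [DLYZ16] that a Hodge hierarchy is bihamiltonian exactly for a certain one-parameter family of cubic Hodge classes. They proved the sufficiency in [DLYZ20], and Buryak, Xu, and Yang proved the necessity in [BXY26]. For general $R(z)$, the authors of [BXY26] conjectured, on the basis of computations, that the bihamiltonian DR hierarchies form a two-parameter family.

In this paper we prove their conjecture. Our results are as follows.

- The DR hierarchy associated to $R(z)$ is bihamiltonian if and only if
$$
1-2\sum_{n\ge1}\frac{r_n\,t^n}{(n-1)!}=\frac{e^{-2r_1t}}{\cosh\big(2t\sqrt{r_1^2+r_2}\big)}. \tag{1.1}
$$
The Poisson pencil is then unique, and we compute its metrics and its central invariant (Theorem 2.5).

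- To any dispersive hierarchy of scalar conservation laws we attach a series $W(u,\xi)$, computed from the linearization of its first flow. The hierarchy is bihamiltonian if and only if the variables in $W$ separate in a prescribed way (Theorem 2.3). Tests of finite order in the dispersion parameter go back to [Dub06]; our criterion covers all orders.

**Example 1.1.** The first conditions contained in (1.1) are
$$
r_3=-\tfrac83r_1^3-4r_1r_2,\qquad r_4=-8r_1^2r_2-10r_2^2 .
$$

- For $r_2=0$ and $r_1=q/4$, we get $r_{2i}=0$ and $r_{2i-1}=\frac{(2^{2i}-1)B_{2i}}{2i(2i-1)}q^{2i-1}$. This is the family from [DLYZ16].
- For $r_2=-r_1^2$, we get $R(z)=\sqrt{1+2r_1z}$.

To obtain the Poisson operators, we take a pencil provided by the existence theorem of Carlet, Posthuma, and Shadrin [CPS18] and identify its hierarchy with the given one. This requires the fact that a dispersive hierarchy is determined by its dispersion relation (Proposition 4.1), which is a form of the uniqueness conjectured by Arsie, Lorenzoni, and Moro [ALM15]. A related statement for tau-symmetric hierarchies was proved by Hernández Iglesias [HI26]. We include a proof of the version that we need. It uses the symbolic method, as in [SW98, MN02], and an analysis of resonances in the spirit of [ZS80].

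### Organization of the paper

The two theorems are stated in Section 2. In Section 3 we collect properties of commuting flows and their symbols, and in Section 4 we prove Proposition 4.1. The general criterion is proved in Section 5. In Section 6 we compute the dispersion relation of the DR hierarchy, and in Section 7 we derive (1.1).

### Notation and conventions

- $\mathcal O$ is the ring of holomorphic functions of $u$ on an open disk in $\mathbb C$. We will replace the disk by a smaller one finitely many times.
- We omit the dispersion parameter $\varepsilon$, since its power is determined by the differential degree.
- Dots in a formula stand for terms of higher degree.
- $B_n$ and $B_n(x)$ are the Bernoulli numbers and polynomials.

## 2. Hierarchies, Poisson pencils, and F-CohFTs

### 2.1. Deformations of the Riemann hierarchy

Put $u_0=u$ and $\deg u_n=n$. Let $\mathcal A_n$ be the part of degree $n$ in $\mathcal O[u_1,u_2,\dots]$, and let $\mathcal A=\prod_{n\ge0}\mathcal A_n$. We use the following notions.

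- $I^m\subset\mathcal A$ consists of the series whose monomials have at least $m$ factors $u_n$ with $n\ge1$. An element $Q\in I=I^1$ is regarded as the *flow* $u_t=Q$.
- We put $\partial_x=\sum u_{n+1}\frac{\partial}{\partial u_n}$, $D_X=\sum(\partial_x^nX)\frac{\partial}{\partial u_n}$, and $[X,Y]=D_XY-D_YX$.
- A *Miura transformation* is a substitution $u\mapsto\Phi$ with $\Phi\in u+I$. It takes a flow $Q$ to the flow $Q'$ defined by $Q'|_{u_n=\partial_x^n\Phi}=D_Q\Phi$.
- A *hierarchy* is a sequence of pairwise commuting flows $Q_d=\frac{u^d}{d!}u_1+\cdots$, $d\ge0$. It is a hierarchy *of conservation laws* if $Q_d\in\partial_x\mathcal A$ for all $d$.

### 2.2. Poisson operators

We consider operators $K=\sum_jA_j\partial_x^j$, $A_j\in\mathcal A$, all of whose terms have degree at least one, where $\deg\partial_x=1$. A flow $Q$ *preserves* $K$ if
$$
D_Q(K)-L_Q\circ K-K\circ L_Q^\dagger=0,\qquad L_Q=\sum_n\frac{\partial Q}{\partial u_n}\partial_x^n. \tag{2.1}
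$$
In this case, for any local functional $H\in\mathcal A/(\partial_x\mathcal A\oplus\mathbb C)$,
$$
\Big[Q,K\frac{\delta H}{\delta u}\Big]=K\frac{\delta (D_QH)}{\delta u}. \tag{2.2}
$$

If $K$ is Poisson, its part of degree one is $g\partial_x+\frac12g'u_1$ for a function $g\in\mathcal O$, called the *metric*. The *Hamiltonian* flows $K\frac{\delta H}{\delta u}$ preserve $K$. Following [BXY26], we call a hierarchy *bihamiltonian* if, on some disk, all its flows are Hamiltonian with respect to two linearly independent compatible Poisson operators $K_1,K_2$.

Let $g_1,g_2$ be the metrics of such a pair, and put $\mu=g_2/g_1$. If $g_1$ and $\mu'$ have no zeros, the *central invariant* [DLZ06] is the function
$$
c=\frac{b_2-\mu b_1}{3g_1^2\mu'^2}\in\mathcal O,
$$
where $b_i$ is the coefficient of $\partial_x^3$ in the part of degree three of $K_i$.

We will use two known theorems.

- **(K1)** [Get02, DMS05] A Poisson operator whose metric $g$ has no zeros is taken to its part of degree one by a Miura transformation. Consequently, its Casimirs are the multiples of one functional $C$ with $\frac{\delta C}{\delta u}=g^{-1/2}+\cdots$, and every flow preserving it is Hamiltonian.
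- **(K2)** [CPS18] Let $g_1,g_2,c\in\mathcal O$, where $g_1$ has no zeros and $g_2/g_1$ is a coordinate on the disk. Then there are compatible Poisson operators with metrics $g_1,g_2$ and central invariant $c$ that contain only terms of odd degree.

The references work with smooth coefficients. Their proofs use only algebraic operations and integration of linear differential equations, so they apply to holomorphic functions on a disk, which is the setting of [BXY26, Section 2].

### 2.3. The criterion

The *dispersion relation* of a hierarchy is
$$
\omega_1(u,k)=\sum_{n\ge1}\frac{\partial Q_1}{\partial u_n}\Big|_{u_1=u_2=\dots=0}k^n\in\mathcal O[[k]].
$$
It does not change under Miura transformations; its coefficients are the Miura invariants of [ALM15, AL18]. We call the hierarchy *dispersive* if $\omega_1=uk+a(u)k^3+\cdots$ is odd in $k$ and $a$ has no zeros. In this case we put
$$
v=\frac{\partial_u\omega_1}{u-\partial_k\omega_1}=-\frac1{3ak}+\cdots\in k^{-1}\mathcal O[[k^2]],\qquad V=\partial_u+v\,\partial_k .
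$$

**Lemma 2.1.** *For $G\in\mathcal O[[k]]$ and $f\in\mathcal O$, there is a unique $F\in\mathcal O[[k]]$ with $VF=G$ and $F|_{k=0}=f$. It has no linear term, and it is even if $G$ is even.*

*Proof.* Write $F=\sum F_nk^n$. The coefficient of $k^{n-2}$ in $VF$ is $-\frac{n}{3a}F_n$ plus a linear expression in $F_{n-2},F_{n-4},\dots$ and their derivatives. ∎

Let $\xi=u+\frac32ak^2+\cdots$ be the solution of $V\xi=0$ with $\xi|_{k=0}=u$. Then $\mathcal O[[k^2]]=\mathcal O[[\xi-u]]$. By the lemma, the solutions of $VF=0$ are exactly the Taylor series $f(\xi)$, $f\in\mathcal O$.

**Definition 2.2.** The *spectral series* of a dispersive hierarchy is
$$
W(u,\xi)=v^{-2}=6a(u)(\xi-u)+\cdots\in\mathcal O[[\xi-u]].
$$

**Theorem 2.3.** *A dispersive hierarchy of conservation laws is bihamiltonian if and only if, on some disk,*
$$
W(u,\xi)=\gamma(\xi)\big(g_1(u)g_2(\xi)-g_2(u)g_1(\xi)\big) \tag{2.3}
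$$
*for holomorphic functions $\gamma,g_1,g_2$. In this case, near every point of that disk there is a bihamiltonian structure with metrics $g_1,g_2$. Its central invariant is $\gamma g_1/12$ wherever $g_1\ne0$. Any other bihamiltonian structure of the hierarchy spans the same pencil.*

**Example 2.4.** For KdV we have $\omega_1=uk+k^3/12$, $\xi=u+k^2/8$, and $W=\frac12(\xi-u)$. For the Camassa–Holm equation we have $\omega_1=uk+\frac{2uk^3}{3(1-k^2)}$, $\xi=\frac u{1-k^2}$, and $W=4\xi(\xi-u)$. With $g_1=1$ and $g_2=u$, we recover the known central invariants $\frac1{24}$ and $\frac u3$.

### 2.4. The DR hierarchy

The F-CohFT $R.c^{\mathrm{triv}}$ is defined in [ABLR23, Section 4] by a group action of Givental type. In rank one the infinitesimal action is multiplication by a class, so this F-CohFT is $c_{g,n}=\exp(\sum_ir_i\theta_i)\in H^*(\overline{\mathcal M}_{g,n})$, $n\ge1$, where
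$$
\theta_i=\kappa_i+(-\psi_1)^i-\sum_{j=2}^n\psi_j^i+\sum_{\mathrm{gl}}\mathrm{gl}_*\Big(\sum_{p+q=i-1}(\psi')^p(-\psi'')^q\Big). \tag{2.4}
$$
The last sum runs over the separating boundary divisors. The classes $\psi',\psi''$ are the psi classes at the node, with $\psi'$ on the component carrying the first marked point. We have $\mathrm{gl}^*c_{g,n}=c_{g_1,n_1}\otimes c_{g_2,n_2}$, where the node is the first marked point of the other component. The classes $c_{g,n}$ are also compatible with forgetting any marked point except the first.

The *DR hierarchy* consists of the flows
$$
Q_d=\partial_x\sum_{g,n}\frac1{n!}\sum_{d_1+\dots+d_n=2g}\!\!\mathrm{Coef}_{a_1^{d_1}\cdots a_n^{d_n}}\Big(\int_{\overline{\mathcal M}_{g,n+2}}\!\!\!\psi_2^d\,\lambda_g\mathrm{DR}_g\big(-\textstyle\sum a_i,0,a_1,\dots,a_n\big)c_{g,n+2}\Big)u_{d_1}\cdots u_{d_n}.
$$
By [BR21, ABLR21], this is a hierarchy of conservation laws, $Q_0=u_1$, and
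$$
\frac{\partial Q_d}{\partial u}=Q_{d-1},\qquad d\ge1. \tag{2.5}
$$

**Theorem 2.5.** *The DR hierarchy associated to $R(z)$ is bihamiltonian if and only if (1.1) holds. In this case, define $\alpha,\beta\in\mathbb C$ by $\alpha+\beta=-8r_1$ and $\alpha\beta=-16r_2$. The Poisson pencil is unique, its coefficients are entire functions, and it has a basis with*
$$
g_1=e^{\alpha u},\qquad g_2=\frac{e^{\beta u}-e^{\alpha u}}{\beta-\alpha},\qquad c=\frac{e^{-\beta u}}{24}.
$$
*For $\alpha=\beta$, such quotients are understood as limits.*

Theorem 2.3 is proved in Section 5 and Theorem 2.5 in Section 7.

## 3. Commuting flows and their symbols

### 3.1. Uniqueness of flows and operators

A linear differential operator with coefficients in $\mathcal O$ vanishes if its kernel is infinite-dimensional. We will use this several times. The uniqueness in the first part of the next lemma is due to Liu and Zhang [LZ06].

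**Lemma 3.1.**

1. *Let $Q=fu_1+\cdots$ be a flow such that $f'$ has no zeros. Suppose that $Q$ commutes with a flow $hu_1+\cdots$ for every $h$ in an infinite-dimensional space. Then for every $h\in\mathcal O$ there is a unique flow $Q[h]=hu_1+\cdots$ commuting with $Q$. These flows commute pairwise, and each coefficient of $Q[h]$ is a linear differential operator applied to $h$.*
2. *An operator preserved by a flow $uu_1+\cdots$ is determined by its part of degree one.*

*Proof.* The map
$$
X\longmapsto[fu_1,X]=\sum_{n\ge1}\big(\partial_x^n(fu_1)-fu_{n+1}\big)\frac{\partial X}{\partial u_n}-f'u_1X
$$
is $\mathcal O$-linear. Let $\nu$ be a partition with $\ell$ parts greater than one, and put $u_\nu=\prod u_{\nu_i}$. Then
$$
[fu_1,u_\nu]=(|\nu|+\ell-1)f'\,u_\nu u_1+(\text{lexicographically smaller monomials}). \tag{3.1}
$$

(1) By (3.1), our map has an $\mathcal O$-linear left inverse on $\mathcal A_n$ for $n\ge2$. Applying it to the equation $[Q,Q[h]]=0$ degree by degree, we get a unique candidate for $Q[h]$. Its coefficients are linear differential operators applied to $h$. The same is then true for the coefficients of $[Q,Q[h]]$. These operators have infinite-dimensional kernels, so they vanish. Finally, $[Q[h],Q[\tilde h]]$ commutes with $Q$ and has no part of degree one, so it is zero.

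(2) Suppose that the lowest part $\sum_{j\le N}A_j\partial_x^j$ of a preserved operator has degree $n\ge2$, and that $A_N\ne0$. The coefficient of $\partial_x^N$ in the lowest part of (2.1) is $[uu_1,A_N]+Nu_1A_N$. By (3.1), the largest monomial of $A_N$ contributes to it with a factor at least $(n-N)-1+N>0$. This is a contradiction. ∎

In particular, every hierarchy extends to a family of commuting flows $Q[h]$ with $Q_d=Q[u^d/d!]$.

### 3.2. Symbols

For $X\in\mathcal A$ and $m\ge0$, the $m$th *symbol* of $X$ is the symmetric series
$$
X^{(m)}(k_1,\dots,k_m)=\sum_{n_1,\dots,n_m\ge0}\frac{\partial^mX}{\partial u_{n_1}\cdots\partial u_{n_m}}\Big|_{u_1=u_2=\dots=0}k_1^{n_1}\cdots k_m^{n_m}.
$$
Its coefficients are in $\mathcal O$. The following rules are immediate from the definition and the Leibniz rule.

- We have $X^{(m+1)}(k_1,\dots,k_m,0)=\partial_uX^{(m)}$. Any finite sequence of symmetric series satisfying these relations consists of the first symbols of an element of $\mathcal A$.
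- We have $X\in I^m$ if and only if $X^{(j)}=0$ for $j<m$. In this case $k_1\cdots k_m$ divides $X^{(m)}$.
- We have $(\partial_xX)^{(m)}=(k_1+\dots+k_m)X^{(m)}$.
- For $Q\in I$, we have
$$
(D_QX)^{(m)}=\sum_{\emptyset\ne J\subset\{1,\dots,m\}}X^{(m-|J|+1)}\Big(\sum_{j\in J}k_j,(k_i)_{i\notin J}\Big)\,Q^{(|J|)}\big((k_j)_{j\in J}\big). \tag{3.2}
$$

Given a hierarchy, put
$$
\omega[h]=Q[h]^{(1)},\qquad \Omega[h](k_1,\dots,k_m)=\sum_{i=1}^m\omega[h](k_i)-\omega[h](k_1+\dots+k_m).
$$
For $h=u^d/d!$ we write $\omega_d$ and $\Omega_d$. Formula (3.2) gives
$$
[Q_d,X]^{(m)}=\Omega_dX^{(m)},\qquad X\in I^m. \tag{3.3}
$$
Applied to the equation $[Q_1,Q[h]]=0$, it gives
$$
\Omega_1\,Q[h]^{(2)}=\Omega[h]\,Q_1^{(2)}. \tag{3.4}
$$

**Lemma 3.2.** *If $\omega_1=uk+ak^3+\cdots$ is odd, then $\omega[h]=hk+ah'k^3+\cdots$ is odd and is determined by $\omega_1$ and $h$. If the hierarchy is dispersive, then*
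$$
V\omega[h]=hv,\qquad \omega_2=u\omega_1-\tfrac12u^2k+\tfrac35a^2k^5+\cdots. \tag{3.5}
$$

*Proof.* The terms of (3.4) that are linear in $k_2$ give
$$
(u-\partial_k\omega_1)\,\partial_u\omega[h]=(h-\partial_k\omega[h])\,\partial_u\omega_1 .
$$
Thus $\partial_k\omega[h]=h+(3ak+\cdots)\,\partial_u\omega[h]$, where the series in brackets is odd and depends only on $\omega_1$. This recursion proves the first claim. For a dispersive hierarchy, the same identity reads $V\omega[h]=hv$.

It follows that $\eta=\omega_2-u\omega_1+\frac12u^2k$ satisfies $V\eta=uk-\omega_1=-ak^3+\cdots$. Since $\eta|_{k=0}=0$, we obtain $\eta=\frac35a^2k^5+\cdots$. ∎

The equation $V\omega[h]=hv$ is a formal version of the conservation of waves in Whitham's modulation theory.

**Lemma 3.3.** *The spectral series $W$ determines $\omega_1$.*

*Proof.* In the variables $(u,\xi)$ we have $V=\partial/\partial u$. Therefore the series $Z=k^2=\sum_{n\ge1}Z_n(u)(\xi-u)^n$ satisfies $W\cdot(\partial Z/\partial u)^2=4Z$. Here $Z_1=\frac2{3a}$ is determined by $W$. For $n\ge2$, the coefficient of $(\xi-u)^n$ expresses $(8n-4)Z_n$ through $W$ and $Z_1,\dots,Z_{n-1}$.

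Hence $W$ determines $\xi(u,k)$ and $v=VZ/2k$. Finally, $V(\omega_1-uk)=-k$, and we apply Lemma 2.1. ∎

## 4. Reconstruction of a hierarchy from its dispersion relation

**Proposition 4.1.** *Two dispersive hierarchies of conservation laws with the same dispersion relation are related by a Miura transformation.*

*Proof.* Denote the hierarchies by $Q_d$ and $\widetilde Q_d$, and put $X_d=\widetilde Q_d-Q_d$. By Lemma 3.2, $X_1,X_2\in I^2$.

Assuming that $X_1,X_2\in I^m$, we will apply a Miura transformation to the first hierarchy so that $X_1,X_2\in I^{m+1}$. For $m\ge3$ the transformation will belong to $u+I^m$. Hence the infinite composition converges. It identifies $Q_1$ with $\widetilde Q_1$, and therefore identifies all the flows by Lemma 3.1.

Commutativity of the flows gives
$$
[Q_1,X_2]-[Q_2,X_1]=-[X_1,X_2]\in I^{2m-1}. \tag{4.1}
$$
By (3.3), this implies
$$
\Omega_1X_2^{(m)}=\Omega_2X_1^{(m)}. \tag{4.2}
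$$
So it is enough to make the series $\chi=X_1^{(m)}$ vanish.

Put $k_0=-k_1-\dots-k_m$ and $p_j=\sum_{i=0}^mk_i^j$. Since $\omega_d$ is odd, we have $\Omega_d=\sum_{i=0}^m\omega_d(k_i)$. By (3.5),
$$
\Omega_1=ap_3+\cdots,\qquad\Omega_2-u\Omega_1=\tfrac35a^2p_5+\cdots. \tag{4.3}
$$
For $m=2$ we have $p_3=-3k_1k_2(k_1+k_2)$, and for $m=3$ we have $p_3=-3(k_1+k_2)(k_1+k_3)(k_2+k_3)$. In these two cases $p_3$ divides all $p_j$ with odd $j$, and $p_5=\frac56p_2p_3$. Therefore $\Omega_1/p_3$ is an invertible series, and
$$
\Omega_2=(u+\rho)\,\Omega_1,\qquad\rho=\tfrac a2p_2+\cdots\qquad(m=2,3). \tag{4.4}
$$

*Step 1: the case $m=2$.* This is the only step that uses conservation laws. They imply that $k_1+k_2$ divides $Q_1^{(2)}$ and $\chi$. Since $k_1k_2$ also divides $\chi$, the quotient $S=\chi/\Omega_1$ is a power series.

We look for $\Phi\in u+I$ with $\Phi^{(1)}=\varphi=1+O(k^2)$. By the chain rule and (3.2), the transformed flow has second symbol $\widetilde Q_1^{(2)}$ if and only if
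$$
\Omega_1\Phi^{(2)}=\varphi(k_1)\varphi(k_2)\chi+\big(\varphi(k_1)\varphi(k_2)-\varphi(k_1+k_2)\big)Q_1^{(2)} .
$$
The right-hand side is divisible by $p_3$, so this defines a symmetric series $\Phi^{(2)}$. The terms linear in $k_2$ give $\Phi^{(2)}(k,0)=\varphi\, S(k,0)-v\,\partial_k\varphi$.

An element $\Phi$ with these symbols exists provided that $\Phi^{(2)}(k,0)=\partial_u\varphi$. This is the equation $V\log\varphi=S(k,0)$, and Lemma 2.1 gives a solution of the required form.

*Step 2: a reduction for $m\ge3$.* For $Y\in I^m$, the transformation $u\mapsto u+Y$ adds $[Q_d,Y]$ to $Q_d$ modulo $I^{m+1}$. It therefore subtracts $\Omega_1Y^{(m)}$ from $\chi$.

Let $\bar\chi$ be the lowest homogeneous part of $\chi$. If $p_3$ divides $\bar\chi$, the quotient is symmetric. It is also divisible by $k_1\cdots k_m$, because $p_3$ is coprime to each $k_i$. So $\bar\chi$ can be removed by a suitable $Y$.

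Repeating this and summing the corrections, we may assume that either $\chi=0$ or $p_3$ does not divide $\bar\chi$. It remains to exclude the second possibility.

*Step 3: the case $m\ge4$.* By (4.2) and (4.3), $p_3$ divides $p_5\bar\chi$. The polynomials $p_2,\dots,p_{m+1}$ have only the trivial common zero in $\mathbb C^m$, so they form a regular sequence. In particular, $p_3$ and $p_5$ are coprime. Hence $p_3$ divides $\bar\chi$.

*Step 4: the case $m=3$.* Let $D=\deg\bar\chi$ and $e(k,l)=\bar\chi(k,-k,l)$. As $\bar\chi$ is symmetric, it is enough to prove that $e=0$.

The fourth symbol of (4.1) vanishes. By (3.4), (4.2), and (4.4), we have $Q_2^{(2)}=(u+\rho)Q_1^{(2)}$ and $X_2^{(3)}=(u+\rho)\chi$. Also $Q_1^{(2)}=k_1+k_2+\cdots$. Using (3.2), we obtain, up to terms of degree greater than $D+3$,
$$
\begin{aligned}
0={}&\Omega_1X_2^{(4)}-\Omega_2X_1^{(4)}+a\sum_{1\le i<j\le4}(k_i+k_j)N_{ij}\,\bar\chi\big(k_i+k_j,(k_n)_{n\ne i,j}\big)\\
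&+a\,k_0\sum_{i=1}^4N_{0i}\,\bar\chi\big((k_n)_{n\ne i}\big).
\end{aligned}\tag{4.5}
$$
Here $k_0=-k_1-\dots-k_4$, the index $n$ runs from $1$ to $4$, and
$$
N_{ij}=\tfrac12(k_0^2+\dots+k_4^2)-k_i^2-k_j^2 .
$$
Indeed, $aN_{ij}$ is the leading term of the difference of the two series $\rho$ that occur in the corresponding summand.

Substitute $(k_1,k_2,k_3,k_4)=(k,-k,l,t)$ and take the coefficient of $t$ in total degree $D+3$. At $t=0$ we have $\Omega_d=0$ and $X_d^{(4)}=\partial_uX_d^{(3)}$. Thus, modulo $t^2$, the first two terms of (4.5) equal
$$
\Omega_1\big(\chi+\partial_u(\rho\chi)\big)-(\Omega_2-u\Omega_1)\,\partial_u\chi .
$$
By (4.3), they contribute $-3al^2e$.

For the two sums, we have modulo $t^2$
$$
\begin{gathered}
N_{14}=N_{24}=l^2+lt,\qquad N_{34}=k^2+lt,\qquad N_{04}=k^2-lt,\\
N_{03}=k^2-l^2-lt,\qquad N_{13}=N_{23}=-N_{01}=-N_{02}=lt .
\end{gathered}
$$
Recall that $\bar\chi$ is divisible by each of its arguments. The contributions are as follows.

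- The terms with $N_{14}$ and $N_{24}$ give $al^2(2e+k\,\partial_ke)$.
- The terms with $N_{34}$ and $N_{04}$ give $a(2l^2e+k^2l\,\partial_le)$.
- The term with $N_{03}$ gives $-al(k^2-l^2)\,\partial_le(k,0)$.
- The term with $N_{12}$ vanishes, and the other four terms are divisible by $t^2$.

Adding everything and dividing by $al$, we get
$$
(l\partial_k+k\partial_l)(ke)=(k^2-l^2)\,\partial_le(k,0). \tag{4.6}
$$

The operator on the left multiplies $(k+l)^i(k-l)^j$ by $i-j$. Write $\partial_le(k,0)=bk^{D-1}$. If $D$ is even, then $b=0$, because $e$ is even in $k$. If $D=2n+1$, the coefficient of $(k+l)^{n+1}(k-l)^{n+1}$ in (4.6) gives $4^{-n}\binom{2n}nb=0$, so again $b=0$.

Therefore $ke$ is a multiple of a power of $k^2-l^2$ with a coefficient in $\mathcal O$. Since it is divisible by $k$, it is zero. ∎

## 5. Proof of Theorem 2.3

### 5.1. The hierarchy of a Poisson pencil

Let $K_1,K_2$ be compatible Poisson operators such that $g_1$ and $\mu'$ have no zeros and $\mu$ is bounded. For $\zeta\in\mathbb C$ with $|\zeta|>\sup|\mu|$, let $C_\zeta$ be the Casimir of $K_2-\zeta K_1$ given by (K1). Its variational derivative is $F_\zeta=\phi_\zeta+\cdots$, where $\phi_\zeta=(g_2-\zeta g_1)^{-1/2}$. Consider the flow
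$$
T_\zeta=K_1F_\zeta=\zeta^{-1}K_2F_\zeta=h_\zeta u_1+\cdots,\qquad h_\zeta=-\frac{g_1\mu'\,\phi_\zeta}{2(\mu-\zeta)} .
$$
We have
$$
\frac{h_\zeta'}{h_\zeta}=\frac{g_1'}{2g_1}+\frac{\mu''}{\mu'}-\frac{3\mu'}{2(\mu-\zeta)}. \tag{5.1}
$$

Let us compute the first symbol of $T_\zeta$. For $K_i=\sum_jA_{i,j}\partial_x^j$, put $\pi_i=\sum_jA_{i,j}^{(0)}k^j$ and $\sigma_i=A_{i,0}^{(1)}$. The series $\pi_i$ is odd by skew-symmetry. Define
$$
\Lambda=\frac{\pi_2}{\pi_1}=\mu+3cg_1\mu'^2k^2+\cdots,\qquad\tau=\sigma_1\Lambda-\sigma_2=-\tfrac12g_1\mu'k+\cdots .
$$
We have $(K_iF_\zeta)^{(1)}=\pi_iF_\zeta^{(1)}+\sigma_i\phi_\zeta$. Eliminating $F_\zeta^{(1)}$ by means of $(K_2-\zeta K_1)F_\zeta=0$, we obtain
$$
T_\zeta^{(1)}=\frac{\phi_\zeta\,\tau}{\Lambda-\zeta}. \tag{5.2}
$$

**Lemma 5.1.** *Suppose that $K_1,K_2$ contain only terms of odd degree. Near any point, there is a hierarchy with odd dispersion relation that is Hamiltonian with respect to both operators. A Miura transformation takes it to a hierarchy of conservation laws.*

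*Proof.* For $\zeta\ne\zeta'$, the bracket $\{C_\zeta,C_{\zeta'}\}_2$ equals both $\zeta\{C_\zeta,C_{\zeta'}\}_1$ and $\zeta'\{C_\zeta,C_{\zeta'}\}_1$. So both brackets vanish, and the flows $T_\zeta$ commute.

The functions $h_\zeta$ are proportional to $g_1^{1/2}\mu'(\mu-\zeta)^{-3/2}$, so they are linearly independent. By (5.1), one of them has nonzero derivative at the given point. Lemma 3.1 now gives commuting flows $Q[h]$ with $Q[h_\zeta]=T_\zeta$.

The conditions that $Q[h]$ preserve $K_1,K_2$ and that $\omega[h]$ be odd are linear differential equations for $h$. They hold for all $h_\zeta$; for the oddness, use (5.2) and the oddness of $\sigma_i$. Hence they hold for all $h$. By (K1), the flows $Q[h]$ are Hamiltonian with respect to both operators.

Write $Q[g_1'/2]=K_1\frac{\delta H}{\delta u}$. The part of degree zero of $\frac{\delta H}{\delta u}$ is $1+\mathrm{const}\cdot g_1^{-1/2}$. After subtracting a Casimir, we may assume that $H$ has a density $\Phi\in u+I$. By (2.2), $D_{Q_d}H$ is a Casimir of $K_1$. It has no part of degree zero, so it vanishes. Thus $D_{Q_d}\Phi\in\partial_x\mathcal A$, and $u\mapsto\Phi$ is the required transformation. ∎

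### 5.2. The spectral series of a Poisson pencil

**Proposition 5.2.** *Consider a hierarchy such that $Q_1$ preserves $K_1,K_2$ and $\omega_1=uk+ak^3+\cdots$ is odd. Then $a=2cg_1\mu'$. If this function has no zeros, then*
$$
W(u,\xi)=12\,c(\xi)\,g_1(u)\big(\mu(\xi)-\mu(u)\big). \tag{5.3}
$$

*Proof.* By (2.2), $D_{Q_1}C_\zeta$ is a Casimir of $K_2-\zeta K_1$. It has no part of degree zero, so it vanishes. Applying (2.2) to $K_1$, we get $[Q_1,T_\zeta]=0$. Hence $T_\zeta=Q[h_\zeta]$, and $\omega[h_\zeta]$ is given by (5.2).

By Lemma 3.2, the ratio of the coefficients of $k^3$ and $k$ in $\omega[h_\zeta]$ is $ah_\zeta'/h_\zeta$. By (5.2), the same ratio is $-3cg_1\mu'^2/(\mu-\zeta)$ plus a function independent of $\zeta$. Comparing with (5.1), we get $a=2cg_1\mu'$.

Now suppose that $a$ has no zeros. Then $\Lambda\ne\mu$. Dividing the equation $V\omega[h_\zeta]=h_\zeta v$ by $\omega[h_\zeta]$, we obtain
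$$
-\frac{g_1'}{2g_1}-\frac{\mu'}{2(\mu-\zeta)}+\frac{V\tau}{\tau}-\frac{V\Lambda}{\Lambda-\zeta}=-\frac{g_1\mu'v}{2\tau}\cdot\frac{\Lambda-\zeta}{\mu-\zeta}.
$$
Both sides are rational functions of $\zeta$ over the fraction field of $\mathcal O[[k]]$. They agree at infinitely many points, so they are equal. The poles at $\zeta=\Lambda$ and $\zeta=\mu$ give
$$
V\Lambda=0,\qquad\tau=g_1(\Lambda-\mu)\,v .
$$
The value at $\zeta=\infty$ then gives
$$
\frac{2V\tau}{\tau}=\frac{g_1'}{g_1}-\frac{\mu'}{\Lambda-\mu}=\frac{V\big(g_1(\Lambda-\mu)\big)}{g_1(\Lambda-\mu)} .
$$

Thus $V$ annihilates both $\Lambda$ and the power series
$$
\frac{\tau^2}{g_1(\Lambda-\mu)}=g_1(\Lambda-\mu)\,v^2 .
$$
Their constant terms are $\mu$ and $3cg_1^2\mu'^2/(9a^2)=1/(12c)$. By Lemma 2.1, they equal $\mu(\xi)$ and $1/(12c(\xi))$. This proves (5.3). ∎

### 5.3. End of the proof

Suppose that a dispersive hierarchy is bihamiltonian. By Lemma 3.1(2), the metrics $g_1,g_2$ are linearly independent. So the assumptions of Section 5.1 hold on a smaller disk, and (5.3) is the formula (2.3) with $\gamma=12c/g_1$.

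Expand $W$ in powers of $u-u_*$ and $\xi-u_*$, where $u_*$ is a point of the disk. The functions $\gamma g_1$ and $\gamma g_2$ are linearly independent. Hence the coefficients of the powers of $\xi-u_*$ span the space $\langle g_1,g_2\rangle$. This space is therefore determined by the hierarchy, and by Lemma 3.1(2) so is the pencil $\langle K_1,K_2\rangle$.

Conversely, suppose that (2.3) holds. Then $6a=\gamma\,(g_1g_2'-g_2g_1')$, so both factors have no zeros. After exchanging $g_1,g_2$ and changing the sign of $\gamma$ if necessary, we may assume that $g_1$ and $\mu'$ do not vanish near a given point.

By (K2), there is a pair $K_1,K_2$ with metrics $g_1,g_2$ and central invariant $\gamma g_1/12$. Take the hierarchy of conservation laws given by Lemma 5.1. By Proposition 5.2, it is dispersive and its spectral series is $W$. By Lemma 3.3 and Proposition 4.1, a Miura transformation takes it to the given hierarchy. Miura transformations do not change the metrics or the central invariant, so the transformed operators form the required bihamiltonian structure. ∎

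## 6. The dispersion relation of the DR hierarchy

**Proposition 6.1.** *For every $R(z)$, the DR hierarchy is dispersive with $a=\frac1{12}$. Its spectral series has the form $W=w(\xi-u)$, where $w(s)=\frac s2+\cdots\in\mathbb C[[s]]$, and*
$$
\frac1{R(z)}=\frac1{\sqrt{2\pi z}}\int_0^\infty\frac{e^{-s/z}}{\sqrt{w(s)}}\,ds, \tag{6.1}
$$
*where the integral is taken term by term. In particular, $R$ and $w$ determine each other.*

*Proof.* For $g\ge1$, put $\mathsf D_g=\lambda_g\mathrm{DR}_g(-1,1)\in H^{4g}(\overline{\mathcal M}_{g,2})$. We use the following standard properties.

- We have $\lambda_g\mathrm{DR}_g(-n,n)=n^{2g}\mathsf D_g$ and $\int\mathsf D_1=\frac1{24}$.
- On a boundary divisor separating the two marked points, $\mathsf D_g$ restricts to $\mathsf D_{g_1}\otimes\mathsf D_{g_2}$. On the other separating divisors it restricts to zero, because $\lambda_h^2=0$ in genus $h\ge1$.
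- We have
$$
\psi_1\mathsf D_g=\sum_{g_1+g_2=g}\frac{g_2}g\,\mathrm{gl}_*(\mathsf D_{g_1}\otimes\mathsf D_{g_2}),
$$
where $g_1,g_2\ge1$. The same formula holds for $\psi_2$ with the coefficient $g_1/g$. This is a case of [BSSZ15, Theorem 4]; see [BS24, Section 5.2] for this form.

*Step 1.* Define
$$
y_{p,q}(k)=\sum_{g\ge1}k^{2g}\int_{\overline{\mathcal M}_{g,2}}\psi_1^p\psi_2^q\,\mathsf D_g\,c_{g,2},\qquad y=y_{0,0}.
$$
Forgetting the second marked point in the definition of $Q_d$, we get
$$
\omega_d(0,k)=\sum_{g\ge1}k^{2g+1}\int_{\overline{\mathcal M}_{g,2}}\kappa_{d-1}\mathsf D_g\,c_{g,2},\qquad d\ge1 .
$$
Since $\kappa_0=2g$, equation (2.5) gives
$$
\omega_1=uk+k^2y'(k)=uk+\frac{k^3}{12}+\cdots .
$$
So the hierarchy is dispersive.

Let us differentiate $y$ with respect to $r_i$. This inserts the class $\theta_i$ from (2.4). Adding the formulas for $\psi_1\mathsf D_g$ and $\psi_2\mathsf D_g$, we find $y_{q+1,p}+y_{q,p+1}=y_{q,0}\,y_{0,p}$. The boundary part of $\theta_i$ therefore contributes
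$$
\sum_{p+q=i-1}(-1)^qy_{0,p}\,y_{q,0}=\sum_{p+q=i-1}(-1)^q(y_{q+1,p}+y_{q,p+1})=y_{0,i}-(-1)^iy_{i,0}.
$$
This cancels the contribution of $(-\psi_1)^i-\psi_2^i$. Only $\kappa_i$ remains, so
$$
\frac{\partial(ky)}{\partial r_i}=\omega_{i+1}(0,k). \tag{6.2}
$$

*Step 2.* The series $v=-k/(k^2y')'$ does not depend on $u$. Hence $\xi=u+s(k)$, where $s'=-1/v=(ky)''$ and $s=k^2/8+\cdots$. Let $k=P(s)\in\sqrt{8s}\,(1+s\,\mathbb C[[s]])$ be the inverse series. Then $v=-P'(s)$, and $W=w(s)$ with $w=(P')^{-2}$.

Denote by $J$ the operator of integration from $0$ to $s$. For $d\ge1$, equations (2.5) and (3.5) at $u=0$ give $\frac{d}{ds}\omega_d=\omega_{d-1}$. Since $\omega_0=k=P$, we obtain $\omega_d(0,k)=J^dP$.

On the other hand, $ky=\int_0^ks\,dk=ks-JP$. Differentiate this with respect to $r_i$ at fixed $k$. The terms containing $\partial s/\partial r_i$ cancel, and the result is $-J\,\partial P/\partial r_i$. By (6.2),
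$$
\frac{\partial P}{\partial r_i}=-J^iP .
$$

For $R=1$, only $g=1$ contributes to $y$ for dimensional reasons, and $P=\sqrt{8s}$. Therefore $P=R(J)^{-1}\sqrt{8s}$, and
$$
w^{-1/2}=P'=R(J)^{-1}\sqrt{2/s}.
$$
The Laplace transform in (6.1) takes $J$ to multiplication by $z$ and $\sqrt{2/s}$ to $1$. This proves (6.1). ∎

**Remark 6.2.** The proposition gives
$$
\omega_1=uk+\frac{k^3}{12}+\frac{r_1}{60}k^5+\Big(\frac{r_1^2}{210}+\frac{r_2}{1120}\Big)k^7+\cdots,
$$
which agrees with the direct computation in [BXY26, Section 3.1].

## 7. Proof of Theorem 2.5

*Step 1.* We claim that the DR hierarchy is bihamiltonian if and only if
$$
w(s)=\frac{e^{-\alpha s}-e^{-\beta s}}{2(\beta-\alpha)} \tag{7.1}
$$
for some $\alpha,\beta\in\mathbb C$.

Suppose that $w(\xi-u)$ has the form (2.3) near a point $u_*$. Differentiating with respect to $\xi$ at $\xi=u_*$, we see that all the series $w^{(j)}(u_*-u)$ belong to $\langle g_1,g_2\rangle$. The series $w$ and $w'$ are linearly independent, so $w''$ is a linear combination of them with constant coefficients. Together with $w(0)=0$ and $w'(0)=\frac12$, this gives (7.1).

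Conversely, if (7.1) holds, then (2.3) holds with
$$
g_1=e^{\alpha u},\qquad g_2=\frac{e^{\beta u}-e^{\alpha u}}{\beta-\alpha},\qquad\gamma=\tfrac12e^{-(\alpha+\beta)u}.
$$
The claim, the uniqueness of the pencil, and the formula $c=e^{-\beta u}/24$ now follow from Theorem 2.3.

Since $\partial Q_1/\partial u=u_1$ preserves every operator, $Q_1$ also preserves $\partial K_i/\partial u$. Lemma 3.1(2) then gives
$$
\frac{\partial K_1}{\partial u}=\alpha K_1,\qquad\frac{\partial K_2}{\partial u}=\beta K_2+K_1 .
$$
So all coefficients of $K_1,K_2$ are entire functions.

*Step 2.* It remains to compute the series $R(z)$ corresponding to (7.1). By (6.1), the numbers $r_n$ are polynomials in $\alpha$ and $\beta$. We may therefore assume that $\alpha,\beta$ are real and that $\delta=\beta-\alpha>0$.

Put $b=-\alpha/(2\delta)$. For small $z>0$, the integral in (6.1) converges, and the substitution $x=e^{-\delta s}$ turns it into a Beta integral. By Watson's lemma, $R(z)$ is the asymptotic series, as $z\to+0$, of
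$$
\sqrt{\delta z}\;\frac{\Gamma\big(\frac1{\delta z}+b+\frac12\big)}{\Gamma\big(\frac1{\delta z}+b\big)} .
$$
Stirling's series gives
$$
r_n=-\frac{(-\delta)^n}{n(n+1)}\Big(B_{n+1}\big(b+\tfrac12\big)-B_{n+1}(b)\Big).
$$
Using the generating function of the Bernoulli polynomials, we obtain
$$
1-2\sum_{n\ge1}\frac{r_n\,t^n}{(n-1)!}=\frac2{e^{-\alpha t/2}+e^{-\beta t/2}}=\frac{e^{(\alpha+\beta)t/4}}{\cosh(\delta t/4)} .
$$

The coefficients of $t$ and $t^2$ give $\alpha+\beta=-8r_1$ and $\alpha\beta=-16r_2$. Hence $\delta^2=64(r_1^2+r_2)$, and the last identity is (1.1). Every pair $(r_1,r_2)$ comes from some $\alpha,\beta$, and $R$ determines $w$. So (1.1) is equivalent to (7.1), and the theorem is proved. ∎

**Remark 7.1.** The Dubrovin–Zhang hierarchy of an F-CohFT, introduced in [BS24], is Miura equivalent to its DR hierarchy by [BS24, BSS25]. Hence (1.1) also describes the bihamiltonian Dubrovin–Zhang hierarchies of the F-CohFTs $R.c^{\mathrm{triv}}$.
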